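# Which Lévy processes are intrinsically ultracontractive on every bounded domain?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that a Lévy process is intrinsically ultracontractive on every bounded domain if the support of its Lévy measure $\nu$ contains a ball around the origin. We replace this hypothesis by a necessary and sufficient one. In dimension $d\ge2$, a Lévy process with bounded densities has the property if and only if $\nu$ charges every bounded domain whose boundary contains the origin. We also find the exact boundary regularity needed by stable processes that fail this condition: intrinsic ultracontractivity holds on all bounded $C^{0,\gamma}$ domains if and only if $\alpha+\gamma>1$.

## 1. Introduction

### Setting

Let $X$ be a Lévy process in $\mathbb R^d$, not necessarily symmetric, with $\mathbb E^0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, Gaussian covariance $Q$ and Lévy measure $\nu$. Put $S=\operatorname{supp}\nu\cup\{0\}$. Our only standing assumption is that **$X_t-X_0$ has a bounded density $p_t$ for every $t>0$.** Hats refer to the dual process, whose Lévy measure is $\hat\nu(F)=\nu(-F)$. A domain is a nonempty connected open set.

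For an open set $D$, let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and $m_D(x)=\mathbb E^x\tau_D$. Let $P^D_t$ be the semigroup of the process killed at $\tau_D$, and $p^D_t(x,y)$ its continuous kernel. We call $X$ *irreducible on $D$* if $p_t^D>0$ on $D\times D$ for all $t>0$.

If $D$ is bounded and $X$ is irreducible on $D$, Jentzsch's theorem gives $\lambda>0$ and bounded, continuous, strictly positive ground states $\phi,\hat\phi$ with
$$P_t^D\phi=e^{-\lambda t}\phi,\qquad \hat P_t^D\hat\phi=e^{-\lambda t}\hat\phi;$$
see [CW, §1.2]. Set
$$\kappa_D(t)=\sup_{x,y\in D}\frac{p_t^D(x,y)}{\phi(x)\hat\phi(y)}.$$
The process is *intrinsically ultracontractive* (IU) on $D$ if it is irreducible on $D$ and $\kappa_D(t)<\infty$ for all $t>0$.

### Known results

The notion is due to Davies and Simon [DS], who showed that Brownian motion is not IU on every bounded domain. In contrast, Kulczycki [K] proved that isotropic stable processes are IU on every bounded open set. Grzywny [G] and Kim and Song [KS] extended this to symmetric and non-symmetric processes, respectively, for which Lebesgue measure is absolutely continuous with respect to $\nu$. Grzywny also treated symmetric processes on Lipschitz domains, under a condition implying that $\nu$ charges every truncated cone with vertex $0$.

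The strongest results for rough sets that we know of are those of Chen and Wang.

* **[CW, Theorem 1.1].** If $B(0,R_0)\subset\operatorname{supp}\nu$, then $X$ is IU on every bounded open set whose components can be chained with gaps smaller than $R_0$. Their proof gives
$$\phi\asymp m_D,\qquad \hat\phi\asymp\hat m_D,\qquad \kappa_D(t)\le \frac{Ce^{-\lambda t}}{(t\wedge1)^{2}}\,\|p_{(t\wedge1)/3}\|_\infty\quad(t>0).\tag{1}$$
* **[CW, Theorem 1.2].** If $X$ is symmetric and $\operatorname{supp}\nu$ contains arbitrarily small annuli centred at $0$, then $X$ is IU on bounded domains satisfying a logarithmic integrability condition at the boundary, provided $\psi$ passes an integral test.

For the stable process with independent coordinates, Chen, Hu and Zhao [CHZ] obtained heat kernel estimates that imply IU on a class of $C^{1,1}$ sets. All these results give sufficient conditions only.

### New results

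Consider the condition

> **(E)** $\nu(U)>0$ for every bounded domain $U$ with $0\in\partial U$.

**Theorem 1.** *Let $d\ge2$. The following are equivalent.*

(a) *$X$ is IU on every bounded domain.*

(b) *On every bounded domain $D$, $X$ is irreducible and $\kappa_D(t)<\infty$ for at least one $t>0$.*

(c) *Condition* (E) *holds.*

(d) *On every bounded domain, $X$ is irreducible and* (1) *holds.*

For a single set $D$, the relevant condition is

> **(J)** $\nu(D-z)>0$ and $\nu(z-D)>0$ for every $z\in\partial D$.

**Theorem 2.** *Let $d\ge1$, and let $X$ be irreducible on a bounded open set $D$.*

(i) *If* (J) *holds, then* (1) *holds, so $X$ is IU on $D$.*

(ii) *Suppose that $d\ge2$, $D$ is a domain, and $X$ is irreducible on every bounded domain. Then* (J) *holds if and only if there is a compact $K\subset D$ such that $X$ is IU on every domain $D'$ with $K\subset D'\subset D$.*

(iii) *If $d=1$ and $D$ is an interval, then* (1) *holds with no further assumption.*

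Irreducibility on bounded domains is automatic for symmetric processes (Lemma 5). The theorems compare with earlier work as follows.

* If $B(0,R_0)\subset\operatorname{supp}\nu$, every bounded open set satisfies (J). Thus Theorem 2(i) and Lemma 5 contain [CW, Theorem 1.1]. They also contain Grzywny's theorem on Lipschitz domains, without symmetry.
* Condition (E) holds as soon as $S$ contains the boundaries of a sequence of neighbourhoods shrinking to $0$, because $U$ must cross one of them. So $\nu$ may be carried by a sequence of spheres, and $S$ may be Lebesgue null.
* In particular, the conclusion of [CW, Theorem 1.2] that $X$ is IU holds without symmetry, without the boundary condition and without the integral test. In [CW, Example 1.3], the stretched exponential bound improves to $\kappa_D(t)\le Ct^{-2-d/\alpha}$ for $t\le1$.

When (E) fails, the boundary matters. For $0<\alpha\le2$, call $X$ *$\alpha$-regular* if it is irreducible on every bounded domain and
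$$c|\xi|^\alpha\le\operatorname{Re}\psi(\xi)\le|\psi(\xi)|\le C|\xi|^\alpha\ \text{ for large }|\xi|,\qquad p_t(0)\ge ct^{-d/\alpha}\ \text{ for }t\le1 .$$
By Lemma 5 and Fourier inversion, every symmetric process with $\psi(\xi)\asymp|\xi|^\alpha$ at infinity is $\alpha$-regular. By Lemma 5 and scaling, so is every strictly $\alpha$-stable process, $\alpha<2$, whose spectral measure is not carried by a closed hemisphere.

Write $x=(x',x_d)$ and let $0<\gamma\le1$. A bounded domain is $C^{0,\gamma}$ if near each boundary point it coincides, in suitable orthonormal coordinates, with $\{x_d>f(x')\}$ for some $f$ satisfying $|f(x')-f(y')|\le H|x'-y'|^\gamma$ on $\mathbb R^{d-1}$.

**Theorem 3.** *Let $d\ge2$ and let $X$ be $\alpha$-regular.*

(i) *If $\alpha+\gamma>1$, then $X$ is IU on every bounded $C^{0,\gamma}$ domain $D$. For $t\le1$,*
$$\kappa_D(t)\le\exp\big(Ct^{-\frac{1-\gamma}{\alpha+\gamma-1}}\big)\ \text{ if }\gamma<1,\qquad \kappa_D(t)\le Ct^{-C}\ \text{ if }\gamma=1.$$

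(ii) *Let $\gamma<1$, and suppose that $\nu$ vanishes on a truncated cone $\Gamma=\{z:|z'|<az_d,\ z_d<a\}$, $a>0$. Let $D$ be the $C^{0,\gamma}$ cusp $\{x:|x'|^\gamma<x_d<\rho\}$, with $\rho$ small.*

* *If $\alpha+\gamma<1$, then $\kappa_D(t)=\infty$ for all $t$.*
* *If $\alpha+\gamma=1$, then $\kappa_D(t)=\infty$ for all small $t$.*
* *If $\alpha+\gamma>1$, then $\kappa_D(t)\ge\exp\big(ct^{-\frac{1-\gamma}{\alpha+\gamma-1}}\big)$ for all small $t$.*

For a stable process, $S$ is the cone over the support of the spectral measure. Theorems 1 and 3 therefore give the following.

**Corollary 4.** *Let $d\ge2$, and let $X$ be strictly $\alpha$-stable, $\alpha<2$, with spectral measure $\mu$ not carried by a closed hemisphere. If $\mu$ has full support, then $X$ is IU on every bounded domain. Otherwise $X$ fails to be IU on some bounded domain, and it is IU on every bounded $C^{0,\gamma}$ domain if and only if $\alpha+\gamma>1$.*

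Theorem 1 also shows that the truncated stable example in [CW, §3] requires a spectral measure of full support. Non-degeneracy is not enough.

## 2. Preliminaries

Since $p_t\in L^2$ for all $t$, the function $e^{-t\operatorname{Re}\psi}$ is integrable and $p_t$ is continuous. The norm $\|p_t\|_\infty$ is nonincreasing in $t$.

We recall why $p^D_t$ is continuous. The measure $\mu_s^x=\mathbb P^x(X_s\in\cdot\,,s<\tau_D)$ is within $\mathbb P^x(\tau_D\le\varepsilon)$, in total variation, of $\int p_\varepsilon(z-x)\mu^z_{s-\varepsilon}\,dz$. Hence it is continuous in $x\in D$ in total variation. By Hunt's switching identity,
$$p^D_{3s}(x,y)=\iint\mu_s^x(du)\,p_s^D(u,v)\,\hat\mu_s^y(dv),$$
and the right side is jointly continuous.

We use the Ikeda–Watanabe formula [IW]. If $W$ is open, $x\in W$, $\operatorname{dist}(F,W)>0$ and $0<t\le\infty$, then
$$\mathbb P^x(\tau_W<t,\ X_{\tau_W}\in F)=\mathbb E^x\int_0^{t\wedge\tau_W}\nu(F-X_s)\,ds.\tag{2}$$

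Now let $X$ be irreducible on a bounded open set $D$, and extend $\phi$ by zero outside $D$. The function $m_D$ is bounded, and
$$\phi=\lambda\int_0^\infty P_t^D\phi\,dt\le\lambda\|\phi\|_\infty m_D.$$
The process $e^{\lambda t}\phi(X_t)1_{\{t<\tau_D\}}$ is a nonnegative right-continuous martingale. In particular,
$$\phi(x)\ge\mathbb E^x\phi(X_{\tau_W})\qquad\text{for open }W\subset D.\tag{3}$$
Define
$$A_D(t)=\sup_{x\in D}\frac{\mathbb P^x(\tau_D>t)}{\phi(x)}.$$
Integration in $y$ and the Chapman–Kolmogorov equation give
$$A_D(t)\le\|\hat\phi\|_1\kappa_D(t),\qquad \kappa_D(3t)\le\|p_t\|_\infty A_D(t)\hat A_D(t),\qquad \kappa_D(t+s)\le e^{-\lambda s}\kappa_D(t).\tag{4}$$

The first part of the next lemma is a support argument of a standard kind; compare [Si]. We write $\operatorname{cone}Z$ for the set of finite nonnegative combinations of elements of $Z$.

**Lemma 5.** (i) *Suppose that*
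$$\mathbb R^d=Q\mathbb R^d+\operatorname{cone}\big(S\cap B(0,\eta)\big)\quad\text{for every }\eta>0.\tag{P}$$
*Then $X$ is irreducible on every bounded domain. Condition* (P) *holds if $X$ is symmetric or if* (E) *holds.*

(ii) *Let $X$ be irreducible on every bounded domain, and let $D$ be bounded and open. For distinct components $V,W$ of $D$, write $V\to W$ if $\nu(W-V)>0$. If each component can be reached from every other by a finite chain of arrows, then $X$ is irreducible on $D$.*

*Proof.* (i) Fix $v\in\mathbb R^d$ and $t,\eta>0$. We claim that
$$\mathbb P^0\Big(\sup_{s\le t}|X_s-sv|<(d+3)\eta\Big)>0 .$$
Representing the vectors $\pm e_i$ by (P), we find a finite set $Z\subset S\cap B(0,\eta)\setminus\{0\}$ with $\mathbb R^d=Q\mathbb R^d+\operatorname{cone}Z$.

Write $X_s=sb+G_s+M_s+Y_s$ with independent terms. Here $G$ is the Gaussian part, $M$ is the compensated sum of the jumps of size at most $\varepsilon$, and $Y$ is the sum of the larger jumps. Choose $\varepsilon<\min_{z\in Z}|z|$ so small that $\sup_{s\le t}|M_s|<\eta$ with positive probability. This is possible by Doob's inequality.

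By Carathéodory's theorem for cones, $v-b=w+\sum_{i\le k}a_iz_i$ with $w\in Q\mathbb R^d$, $k\le d$, $a_i>0$ and distinct $z_i\in Z$. By the Cameron–Martin theorem, $\sup_{s\le t}|G_s-sw|<\eta$ with positive probability.

Take disjoint balls $V_i\subset\{|z|>\varepsilon\}$ centred at $z_i$, of radius at most $\eta/(1+t\sum a_i)$. Each has finite positive $\nu$-measure. So with positive probability the jumps of $Y$ in $[0,t]$ are exactly these: for each $i$ and each integer $1\le j\le a_it$, one jump with value in $V_i$ during $((j-1)/a_i,j/a_i)$. On this event, $|Y_s-s\sum a_iz_i|\le(d+1)\eta$ for $s\le t$. The claim follows by independence.

Let $D$ be a bounded domain. Applying the claim along polygonal lines gives $P_t^D1_O(x)>0$ for all $x\in D$, $t>0$ and nonempty open $O\subset D$. Hence $\{u:p_t^D(x,u)>0\}$ is open and dense in $D$. The dual process also satisfies (P), so the same is true of $\{u:p_t^D(u,y)>0\}$. Therefore $p_{2t}^D(x,y)>0$.

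If $X$ is symmetric, the right side of (P) is a linear subspace. If $e\ne0$ were orthogonal to it, then $e\cdot X$ would have no Gaussian part and a finite Lévy measure. So $e\cdot X_t$ would have an atom, contradicting the existence of $p_t$.

If (P) fails, then some $S\cap B(0,\eta)$ lies in a half-space $\{z\cdot e\le0\}$. The half-ball $B(0,\eta)\cap\{z\cdot e>0\}$ then violates (E).

(ii) Let $V\to W$. Choose $a\in V$, $z\in\operatorname{supp}\nu$ and $r>0$ with $B(a,r)\subset V$ and $F=\overline{B(a+z,2r)}\subset W$. For $y\in B(a,r)$ we have $\nu(F-y)\ge\nu(B(z,r))>0$. By (2) and the strong Markov property, $P_t^D1_W(x)>0$ for all $x\in V$ and $t>0$. Hence
$$p^D_{2t}(x,y)\ge\int_Wp_t^D(x,u)p_t^W(u,y)\,du>0\qquad(x\in V,\ y\in W).$$
Now apply Chapman–Kolmogorov along a chain of arrows. ∎

## 3. Sufficiency

The idea of comparing $m_D$ with $\phi$ through (2) is Kulczycki's [K], and is also used in [G, KS, CW]. We need only one possible jump from each boundary point.

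**Lemma 6.** *Let $X$ be irreducible on a bounded open set $D$. Let $\Sigma\subset\partial D$ be compact, with $\nu(D-z)>0$ for all $z\in\Sigma$. Suppose that $m_D/\phi$ is bounded on $\{x\in D:\operatorname{dist}(x,\Sigma)\ge\delta\}$ for every $\delta>0$. Then $m_D/\phi$ is bounded on $D$.*

*Proof.* We may assume $\Sigma\neq\emptyset$. For $z\in\Sigma$ choose $w\in\operatorname{supp}\nu$ and $r>0$ with $\overline{B(z+w,2r)}\subset D$. Then
$$\nu\big(B(z+w,2r)-y\big)\ge\nu(B(w,r))>0\qquad\text{for }y\in B(z,r).$$
By compactness of $\Sigma$, there are a compact $F\subset D$ and $c,\delta>0$ such that
$$\operatorname{dist}(F,\Sigma)\ge2\delta,\qquad \nu(F-y)\ge c\ \text{ whenever }\operatorname{dist}(y,\Sigma)<\delta.\tag{5}$$
Let $W=\{y\in D:\operatorname{dist}(y,\Sigma)<\delta\}$ and $x\in W$. By (3) and (2),
$$\phi(x)\ge(\min_F\phi)\,\mathbb P^x(X_{\tau_W}\in F)\ge c(\min_F\phi)\,\mathbb E^x\tau_W.$$
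Outside $W$ we have $m_D\le C\phi$. The strong Markov property and (3) give
$$m_D(x)=\mathbb E^x\tau_W+\mathbb E^xm_D(X_{\tau_W})\le\mathbb E^x\tau_W+C\phi(x)\le C'\phi(x).\qquad∎$$

**Proof of Theorem 2(i).** Apply Lemma 6 to $X$ and to its dual, with $\Sigma=\partial D$. Its last hypothesis holds because the ground states are bounded below on compact subsets of $D$. Thus $\phi\asymp m_D$ and $\hat\phi\asymp\hat m_D$. Markov's inequality gives $A_D(t),\hat A_D(t)\le C/t$, and (1) follows from (4). ∎

**Proof of Theorem 2(iii).** Let $D=(0,a)$, and let $\Sigma$ be the set of endpoints $z$ with $\nu(D-z)>0$. It suffices to bound $m_D/\phi$ near any endpoint outside $\Sigma$. Indeed, Lemma 6 then gives $\phi\asymp m_D$, the same argument applies to the dual, and (1) follows as above.

By reflection, assume that this endpoint is $0$, so $\nu((0,a))=0$. Let $Y$ be $X$ with its jumps in $[a,\infty)$ removed, and put $q=\nu([a,\infty))$. The process $X$ killed at $\tau_D$ is $Y$ killed on leaving $D$ and also, independently, at rate $q$. The process $Y$ has no positive jumps, and by irreducibility it is not monotone.

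Let $w$ be the $q$-scale function of $Y$, which is positive, continuous and increasing on $(0,\infty)$ and zero on $(-\infty,0)$. Put $b=a/2$ and let $x\in(0,b)$. By [Ky, Theorems 8.1 and 8.7], the $q$-discounted probability that $Y$ leaves $[0,b]$ at the top is $w(x)/w(b)$. Its $q$-potential density in $[0,b]$ is $w(x)w(b-y)/w(b)-w(x-y)$. Using the first formula on $[\varepsilon,b]$ and letting $\varepsilon\downarrow0$, we obtain
$$\mathbb P^x(X_{\tau_{(0,b)}}=b)\ge\frac{w(x)}{w(b)},\qquad \mathbb E^x\tau_{(0,b)}\le\frac{w(x)}{w(b)}\int_0^bw(y)\,dy.$$
Also $X_{\tau_{(0,b)}}\in\{b\}\cup D^c$. By the strong Markov property and (3),
$$m_D(x)\le C\,\mathbb P^x(X_{\tau_{(0,b)}}=b)\le C\phi(x)/\phi(b).\qquad∎$$

## 4. Necessity

We build a domain of rooms and thin corridors, as in the classical counterexamples for Brownian motion. The rooms are placed so that no jump leads from a room to the part built before it. Observing the process on a time grid then lets us control the corridors by their volume alone, however singular $\nu$ is.

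**Proposition 7.** *Let $d\ge2$, and let $X$ be irreducible on every bounded domain. Let $U$ be a bounded domain with $\nu(U-z)=0$ for some $z\in\partial U$, and let $K\subset U$ be compact. Then there is a domain $D$ with $K\subset D\subset U$ and $\kappa_D(t)=\infty$ for all $t>0$.*

*Proof.* Translate so that $z=0$. Then $U\cap S=\emptyset$. The measures $h^{-1}\mathbb P^0(X_h\in\cdot)$ converge vaguely to $\nu$ on $\mathbb R^d\setminus\{0\}$ as $h\downarrow0$ [Sa, Corollary 8.9]. Hence
$$\lim_{k\to\infty}k\,\mathbb P^0(X_{1/k}\in F)=0\quad\text{for every compact $F$ disjoint from }S.\tag{6}$$

*Construction.* Choose a domain $D_0\supset K$ with $\overline{D_0}\subset U$, and put $\varepsilon_0=1$. Suppose we have a domain $D_{n-1}$ with closure in $U$ and a number $\varepsilon_{n-1}>0$. Make the following choices in order.

1. Since $\operatorname{dist}(\overline{D_{n-1}},S)>0$ and $0\in\partial U$, there is a ball $B_n$ near $0$, with centre $x_n$ and closure in $U$, such that the compact difference set
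$$F_n=\overline{D_{n-1}}-\overline{B_n}$$
is disjoint from $S$. Take it with $|B_n|\le2^{-n-1}\varepsilon_{n-1}$.
2. Put $\eta_n=n^{-1}\mathbb P^{x_n}(\tau_{B_n}>n)$. This is positive by irreducibility.
3. By (6), choose an integer $k_n\ge1$ with $k_n\mathbb P^0(X_{1/k_n}\in F_n)\le\eta_n$.
4. Choose $0<\varepsilon_n\le\varepsilon_{n-1}$ with $k_n\|p_{1/k_n}\|_\infty\varepsilon_n\le\eta_n$.
5. Join $x_n$ to $D_{n-1}$ by a polygonal line in $U$. Since $d\ge2$, this line has a connected open neighbourhood $T_n$ with closure in $U$ and $|T_n|\le2^{-n-1}\varepsilon_n$.

Put $D_n=D_{n-1}\cup B_n\cup T_n$ and $D=\bigcup_nD_n$. Then $D$ is a domain with $K\subset D\subset U$. The set $E_n=D\setminus(D_{n-1}\cup B_n)$ satisfies
$$|E_n|\le|T_n|+\sum_{j>n}(|B_j|+|T_j|)\le\varepsilon_n.$$

*Escape from a room.* Start at $x\in B_n$, and suppose that $\tau_D>1$ and $X_1\notin B_n$. Let $j\le k_n$ be the first index with $X_{j/k_n}\notin B_n$. Then either $X_{j/k_n}\in E_n$ or $X_{j/k_n}-X_{(j-1)/k_n}\in F_n$. Summing over $j$,
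$$\mathbb P^x(\tau_D>1,\ X_1\notin B_n)\le k_n\|p_{1/k_n}\|_\infty|E_n|+k_n\mathbb P^0(X_{1/k_n}\in F_n)\le2\eta_n.$$

*The ground state.* The identity $e^{-\lambda}\phi=P_1^D\phi$ now gives
$$e^{-\lambda}\sup_{B_n}\phi\le\|p_1\|_\infty|B_n|\sup_{B_n}\phi+2\eta_n\|\phi\|_\infty.$$
Since $|B_n|\to0$, we get $\phi(x_n)\le4e^\lambda\|\phi\|_\infty\eta_n$ for large $n$. On the other hand, $\mathbb P^{x_n}(\tau_D>t)\ge n\eta_n$ for $n\ge t$. Hence $A_D(t)=\infty$, and $\kappa_D(t)=\infty$ by (4). ∎

**Proof of Theorem 1.** Assume (c). Lemma 5 gives irreducibility on bounded domains. If $D$ is a bounded domain and $z\in\partial D$, then $D-z$ and $z-D$ are bounded domains with $0$ on the boundary. So (J) holds, and Theorem 2(i) gives (d). The implications (d)⇒(a)⇒(b) are immediate, and (b)⇒(c) follows from Proposition 7. ∎

**Proof of Theorem 2(ii).** If (J) fails, apply Proposition 7 to $X$ or to its dual. The two have the same function $\kappa$, so no compact $K$ has the stated property.

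If (J) holds, take a common $\delta$ in (5) for $X$ and its dual, with $\Sigma=\partial D$. Let $K=\{y\in D:\operatorname{dist}(y,\partial D)\ge\delta\}$. If $K\subset D'\subset D$, then $D'$ contains both sets $F$ from (5), and every point of $\partial D'$ is at distance less than $\delta$ from $\partial D$. So $D'$ satisfies (J), and part (i) applies. ∎

## 5. Hölder domains: proof of Theorem 3(i)

The following lemma is a semigroup form of the level-set iterations used for diffusions by Bass and Burdzy [BB] and Aikawa [A].

**Lemma 8.** *Let $X$ be irreducible on a bounded open set $D$. Let $\varepsilon\in(0,1)$, $t_n>0$ and $L_n\ge n$. Suppose that for all $n\ge1$ and $x\in D$,*
$$\mathbb P^x(\tau_D\le t_n)\ge\varepsilon\qquad\text{or}\qquad\phi(x)\ge e^{-L_n}.\tag{7}$$
*Then $A_D(t)\le2\varepsilon^{-1}e^{L_N}$ whenever $3\varepsilon^{-1}\sum_{n\ge N}t_nL_{n+1}\le t<\infty$.*

*Proof.* By (7), $P^D_{t_n}1\le1-\varepsilon+e^{L_n}\phi$. Since $P_s^D\phi\le\phi$, induction gives
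$$P^D_{kt_n}1\le(1-\varepsilon)^k+\varepsilon^{-1}e^{L_n}\phi .$$
Take $k_n=\lceil2L_{n+1}/\varepsilon\rceil$, $s_n=\sum_{j\ge n}k_jt_j$ and $u_n=P^D_{s_n}1$. Applying $P^D_{s_{n+1}}$ to the last inequality with $k=k_n$ yields
$$u_n\le e^{-2L_{n+1}}u_{n+1}+\varepsilon^{-1}e^{L_n}\phi .$$
Iterating, and using $u_n\le1$, we obtain
$$u_N\le\varepsilon^{-1}\Big(e^{L_N}+\sum_{n>N}e^{-L_n}\Big)\phi\le2\varepsilon^{-1}e^{L_N}\phi.$$
Finally, $s_N\le t$. ∎

From now on $X$ is $\alpha$-regular. The maximal inequality $\mathbb P^0(\tau_{B(0,r)}\le t)\le Ct\sup_{|\xi|\le1/r}|\psi(\xi)|$ of [BSW, Theorem 5.1] gives
$$\mathbb P^0(\tau_{B(0,r)}\le t)\le C_1tr^{-\alpha}\qquad(0<r\le1,\ t>0).\tag{8}$$
For $t\le1$, Fourier inversion gives $\|p_t\|_\infty\le Ct^{-d/\alpha}$ and $\|\nabla p_t\|_\infty\le Ct^{-(d+1)/\alpha}$. It also shows that each coordinate of $X_t$ has a density bounded by $Ct^{-1/\alpha}$.

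The gradient bound and the lower bound on $p_t(0)$ imply $p_t(x)\ge ct^{-d/\alpha}$ for $|x|\le ct^{1/\alpha}$. Hence there are $\Lambda\ge1$ and $\beta\in(0,1/4)$ such that, with $\theta(r)=(\Lambda r)^\alpha$,
$$\mathbb P^x(X_{\theta(r)}\in F)\ge4\beta\,\frac{|F|}{|B(0,r)|}\qquad\text{for Borel }F\subset B(x,4r),\ r\le1/\Lambda.\tag{9}$$
By (8), we can fix $R\ge\max(2,\Lambda)$ so that
$$\mathbb P^x\big(\tau_{B(y,Rr)}\le\theta(r)\big)\le\beta\qquad\text{for }x\in B(y,r),\ r\le1/R.\tag{10}$$

We now verify (7) on a bounded $C^{0,\gamma}$ domain $D$. The Harnack inequality may fail for $X$, and points close to $\partial D$ need not be killed quickly. We therefore chain through balls in which at least half the points are unlikely to be killed quickly. These balls need not lie in $D$.

**Charts.** Cover $\partial D$ by finitely many balls $B(z,\rho)$, $\rho\le1$, such that
$$D\cap B(z,4\rho)=\Omega\cap B(z,4\rho),\qquad\Omega=\{x_d>f(x')\},$$
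with a common Hölder constant $H$. Outside these balls, $\phi$ is bounded below on $D$.

Put $h(r)=H(Rr)^\gamma+Rr$. Choose $r_0$ so small that in every chart
$$h(r_0)\le\rho,\qquad 2C_1\theta(r_0)\rho^{-\alpha}\le\beta^2,$$
and set $r_n=2^{-n}r_0$. Fix a chart. By (8),
$$\big|\mathbb P^w(\tau_D\le t)-\mathbb P^w(\tau_\Omega\le t)\big|\le\beta^2\qquad\text{for }w\in B(z,3\rho),\ t\le2\theta(r_0).\tag{11}$$

**Good balls.** For $r\le r_0$, let
$$G_r=\{w:\mathbb P^w(\tau_\Omega\le\theta(r))\le\beta\}\subset\Omega .$$
Call a ball $B$ of radius $r$ *good* if $|B\cap G_r|\ge|B|/2$. We need four facts.

**(α)** *If $B$ is good and $h\ge0$, then $B+he_d$ is good.*

Indeed, $\Omega+he_d\subset\Omega$, so $G_r+he_d\subset G_r$.

**(β)** *If $x\in\Omega$, then $B(x+h(r)e_d,r)$ is good.*

The concentric ball of radius $Rr$ lies in $\Omega$, so (10) applies.

**(γ)** *If $x\in D\cap B(z,\rho)$ and $\mathbb P^x(\tau_D\le2\theta(r))<\beta^2$, then $x\in G_r$ and $B(x,r)$ is good.*

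Let $F=B(x,r)\setminus G_r$. By (11), the Markov property and (9),
$$2\beta^2\ge\mathbb P^x(\tau_\Omega\le2\theta(r))\ge\beta\,\mathbb P^x(X_{\theta(r)}\in F)\ge4\beta^2\frac{|F|}{|B(0,r)|}.$$
Both assertions follow.

**(δ)** *Let $B=B(y,r)$ and $B^*=B(y^*,r^*)$ be good balls contained in $B(z,3\rho)$, with $|y-y^*|\le r\le r^*\le2r$. Then*
$$\inf_{B\cap G_r}\phi\ge\frac\beta2\inf_{B^*\cap G_{r^*}}\phi .$$

For $w\in B\cap G_r$ we have $B^*\subset B(w,4r)$. By (9) and (11),
$$\mathbb P^w\big(X_{\theta(r)}\in B^*\cap G_{r^*},\ \tau_D>\theta(r)\big)\ge2\beta-\beta-\beta^2\ge\beta/2.$$
Now use $\phi\ge P^D_{\theta(r)}\phi$.

**The chain.** Let $x\in D\cap B(z,\rho)$ satisfy $\mathbb P^x(\tau_D\le2\theta(r_n))<\beta^2$. Start with $B(x,r_n)$, which is good by (γ). For $k=n,n-1,\dots,1$, slide the current ball, of radius $r_k$, upwards in steps of length at most $r_k$ until its centre is $x+h(r_{k-1})e_d$. Then double its radius.

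By (α) and (β), every ball in this chain is good. All of them lie in $B(z,3\rho)$. The last one is $B(x+h(r_0)e_d,r_0)$. It lies in $D$ at distance at least $r_0$ from $\partial D$, where $\phi$ is bounded below. The number of steps is at most
$$\sum_{k=1}^n\Big(2+\frac{h(r_{k-1})}{r_k}\Big)\le C\sum_{k=1}^n2^{k(1-\gamma)}.$$
Since $x\in G_{r_n}$, repeated use of (δ) proves (7) with $\varepsilon=\beta^2$, $t_n=2\theta(r_n)$ and
$$L_n=C2^{n(1-\gamma)}\ \text{ if }\gamma<1,\qquad L_n=Cn\ \text{ if }\gamma=1.$$

**Conclusion.** If $\gamma<1$ and $\alpha+\gamma>1$, then
$$3\varepsilon^{-1}\sum_{n\ge N}t_nL_{n+1}\le C2^{-N(\alpha+\gamma-1)}.$$
Given $t\le1$, take the least $N\ge1$ for which the right side is at most $t$. Lemma 8 gives
$$A_D(t)\le\exp\big(Ct^{-(1-\gamma)/(\alpha+\gamma-1)}\big).$$
If $\gamma=1$, the sum is at most $C2^{-N\alpha/2}$, and we get $A_D(t)\le Ct^{-C}$. The dual process is also $\alpha$-regular, so (4) completes the proof. ∎

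## 6. Cusps: proof of Theorem 3(ii)

Put $q=1/\gamma>1$. Take $\rho\le\min(a,1)$ with $4\rho^{q-1}\le a$. Let
$$D_s=D\cap\{x_d<s\},\qquad M(s)=\sup_{D_s}\phi.$$
Below, $s$ and $\sigma$ are sufficiently small.

**Step 1: upward jumps are short.** Let $x\in D_s$ and $y\in D$, with $y_d>x_d$ and $y-x\notin\Gamma$. Then
$$y_d-x_d\le|y'-x'|/a\le2y_d^q/a\le y_d/2.$$
Hence $y_d<2s$, and so $y_d<s+2^{q+1}s^q/a$. Since $\nu(\Gamma)=0$, formula (2) shows that for any $b\ge2^{q+1}/a$ and $x\in D_s$,
$$X_{\tau_{D_s}}\in D_{s+bs^q}\cup D^c\qquad\mathbb P^x\text{-a.s.}\tag{12}$$

**Step 2: the ground state is small.** Write $\tau=\tau_{D_s}$ and $t_s=(Ns^q)^\alpha$. The set $D_s$ lies in the slab $\{|x_1|<s^q\}$. By the bound on the coordinate densities, we can fix $N$ so large that
$$\sup_x\mathbb P^x(\tau>t_s)\le1/8.$$
Then $\mathbb P^x(\tau>kt_s)\le8^{-k}$. Since $t_s\to0$, it follows that $\sup_x\mathbb E^xe^{2\lambda\tau}\le2$ for small $s$.

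Fix $b\ge2^{q+1}/a$ with $C_1(N/b)^\alpha\le1/8$, and let $x\in D_{s-bs^q}$. If $X_\tau\in D$, then $|X_\tau-x|\ge bs^q$. By (8),
$$\mathbb P^x(X_\tau\in D)\le\mathbb P^x(\tau>t_s)+\mathbb P^x(\tau_{B(x,bs^q)}\le t_s)\le1/4.$$
The martingale of Section 2, stopped at $\tau$, is dominated by $\|\phi\|_\infty e^{\lambda\tau}$. Hence $\phi(x)=\mathbb E^x[e^{\lambda\tau}\phi(X_\tau)]$. By (12) and the Cauchy–Schwarz inequality,
$$M(s-bs^q)\le2^{-1/2}M(s+bs^q).$$
Put $\ell=b(2\sigma)^q$. Since $M$ is nondecreasing, $M(s-\ell)\le2^{-1/2}M(s+\ell)$ for $s\in[\sigma,2\sigma]$. Applying this at $s=\sigma+(2j-1)\ell$ for the integers $1\le j\le\sigma/(2\ell)$ gives
$$M(\sigma)\le C\exp(-c\sigma^{1-q}).\tag{13}$$

**Step 3: a lower bound on survival.** By (9) and (10), for $w\in B(y,r)$ and $r\le1/R$,
$$\mathbb P^w\big(X_{\theta(r)}\in B(y,r),\ \tau_{B(y,Rr)}>\theta(r)\big)\ge3\beta.$$
By the Markov property, $\mathbb P^y(\tau_{B(y,Rr)}>t)\ge(3\beta)^{1+t/\theta(r)}$. Take $y=(\sigma/2)e_d$ and $Rr=(\sigma/4)^q$. Then $B(y,Rr)\subset D_\sigma$, so
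$$\mathbb P^y(\tau_D>t)\ge c\exp(-Ct\sigma^{-q\alpha}).\tag{14}$$

**Step 4: comparison.** Put $u=\sigma^q$. By (4), (13) and (14), there are $c_1,c_2,c_3,u_0>0$ such that
$$\kappa_D(t)\ge c_1\exp\big(c_2u^{-(1-\gamma)}-c_3tu^{-\alpha}\big)\qquad(t>0,\ 0<u\le u_0).$$
If $\alpha<1-\gamma$, letting $u\downarrow0$ gives $\kappa_D(t)=\infty$ for every $t$. If $\alpha=1-\gamma$, it gives $\kappa_D(t)=\infty$ for $t<c_2/c_3$. If $\alpha>1-\gamma$ and $t$ is small, the choice $u^{\alpha+\gamma-1}=2c_3t/c_2$ gives the stated lower bound. ∎
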